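\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\conv}{{\rm Conv}}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inter}{int}

\title{Combinatorial Mutations and Planar Matching Field Polytopes}
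\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clarke, Higashitani and Mohammadi proposed mutation equivalence to the Gelfand-Tsetlin polytope as a sufficient condition for a matching field to give a toric degeneration of $\Gr(k,n)$, and verified it for block diagonal matching fields. We prove that the condition is necessary for all planar matching fields. This family is defined for every $k$ and $n$, allows all rows of the weight matrix to be permuted at once, and contains the block diagonal and FFLV matching fields. More strongly, every planar matching field defines a normal toric degeneration whose polytope is mutation equivalent to the Gelfand-Tsetlin polytope, even when the Pl\"ucker forms are not a Khovanskii basis. For arbitrary coherent matching fields, we reduce the normal case of the converse to the connectivity of an explicit finite graph.
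\end{abstract}

\tableofcontents

\section{Introduction}

A toric degeneration replaces a projective variety by a toric variety with the same Hilbert function, and hence by a polytope. A given variety usually has many such degenerations, and one would like to know how their polytopes are related. Escobar and Harada \cite{EH} showed that the Newton-Okounkov bodies of adjacent prime cones of a tropical variety differ by a piecewise linear shear. In an appendix to their paper, Ilten explained this using torus actions of complexity one.

Shears with integral slopes that preserve convexity are the combinatorial mutations of Akhtar, Coates, Galkin and Kasprzyk \cite{ACGK}. They are known to connect string polytopes \cite{FH}, as well as the polytopes that Rietsch and Williams attach to plabic graphs \cite{RW,HN}.

Matching fields \cite{SZ} choose one term from each maximal minor of a generic $k\times n$ matrix. Mohammadi and Shaw \cite{MS} used them to construct toric degenerations of Grassmannians. The starting point of this paper is \cite{CHM}. Its first theorem says that a coherent matching field $\Lambda$ gives rise to a toric degeneration if its polytope $P_\Lambda$ is mutation equivalent to the Gelfand-Tsetlin polytope. Its second theorem constructs such mutations for the block diagonal matching fields. Mutations were later found for the FFLV matching field \cite{CHM2}, for weight matrices whose second row is a permutation avoiding four patterns \cite{CMZ}, and for certain swaps in tropical line arrangements when $k=3$ \cite{Kow}. Higashitani and Kowaki \cite{HK} permuted an arbitrary single row, and found both toric and non-toric examples.

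We study the converse implication. Our matching fields are built by cutting the rows into blocks again and again, with a new linear order on the columns at each cut. They are \emph{planar} if these orders fit a cyclic order, see Definition~\ref{def:planar}.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a planar matching field for $\Gr(k,n)$. For every term order inducing $\Lambda$, the initial algebra of the Pl\"ucker algebra is the Ehrhart ring of a rational polytope that contains $P_\Lambda$ and is mutation equivalent to the Gelfand-Tsetlin polytope. Consequently:
\begin{enumerate}
\item[(a)] $P_\Lambda$ is mutation equivalent to the Gelfand-Tsetlin polytope if and only if the two polytopes have the same volume;
\item[(b)] $\Lambda$ gives rise to a toric degeneration if and only if $P_\Lambda$ is normal and mutation equivalent to the Gelfand-Tsetlin polytope.
\end{enumerate}
\end{theorem}

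The theorem applies to many of the matching fields of \cite{HK}, including non-toric ones, see Corollary~\ref{cor:HK}. As in \cite{FH}, the intermediate polytopes may be rational. For small blocks we can keep them all among matching field polytopes, which extends \cite[Theorem~2]{CHM} from one twisted pair of rows to $\lfloor k/2\rfloor$ independently twisted pairs.

\begin{theorem}\label{thm:pairs}
Let $\Lambda$ be a planar matching field whose blocks have at most two rows. Then $\Lambda$ gives rise to a toric degeneration. Moreover, $P_\Lambda$ is obtained from the Gelfand-Tsetlin polytope by mutations whose factors are segments, and every intermediate polytope is a matching field polytope.
\end{theorem}

The proof of Theorem~\ref{thm:main} does not write down any mutations. It uses the following statement about arbitrary coherent matching fields. We call $\Lambda$ \emph{centred} if $nP_\Lambda$ has a lattice point in its relative interior. Two coherent matching fields are \emph{adjacent} if their cones of weight matrices share a facet.

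\begin{theorem}\label{thm:wall}
Let $\Lambda$ and $\Lambda'$ be centred matching fields for $\Gr(k,n)$ that are equal or adjacent. The initial algebras for the term orders inducing $\Lambda$ or $\Lambda'$ are Ehrhart rings of mutation equivalent rational polytopes. If $\Lambda$ and $\Lambda'$ both give rise to toric degenerations, then $P_\Lambda$ and $P_{\Lambda'}$ differ by at most two mutations.
\end{theorem}

Some hypothesis is needed in Theorem~\ref{thm:main}, since a non-normal toric degeneration has the wrong Ehrhart polynomial, see Remark~\ref{rem:normal}. The best possible converse would say that every matching field giving a \emph{normal} toric degeneration has a polytope mutation equivalent to the Gelfand-Tsetlin polytope. We do not prove this in general. Every such matching field is centred, so by Theorem~\ref{thm:wall} it would suffice to show that the adjacency graph of centred matching fields is connected.

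\medskip
\noindent{\bf Structure of the paper.}
In \S\ref{sec:prelim} we define planar matching fields, prove that they are centred, and show that centred matching fields have normal initial algebras. In \S\ref{sec:pairs} we prove Theorem~\ref{thm:pairs} with explicit tropical maps. In \S\ref{sec:wall} we prove Theorem~\ref{thm:wall}, and in \S\ref{sec:general} we deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Combinatorial mutation}

Lattice points and volumes of a polytope always refer to the lattice in its affine span.

\begin{definition}
Let $P$ be a rational polytope and $w$ a primitive lattice vector parallel to $P$. Let $\ell_1,\dots,\ell_s$ be integral affine functions that are constant in the direction $w$ and vanish at a common vertex of $P$. Put
\[
\varphi(u)=u-\min\{\ell_1(u),\dots,\ell_s(u)\}\,w .
\]
If $\varphi(P)$ is convex, we call it a \emph{combinatorial mutation} of $P$. \emph{Mutation equivalence} is the equivalence relation generated by mutations and unimodular equivalences.
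\end{definition}

If $P$ is a lattice polytope and the common vertex is taken as the origin, then $\varphi$ is the tropical map $\varphi_{w,F}$ of \cite{CHM} with factor $F=\conv\{\ell_1,\dots,\ell_s\}$. Mutations preserve the Ehrhart function, and hence the volume. We do not count unimodular equivalences when we count mutations. A lattice polytope $P$ is \emph{normal} if each lattice point of $tP$ is a sum of $t$ lattice points of $P$.

\subsection{Matching fields and their semigroups}

Fix $1\le k<n$, and put $m=n-k$ and $d=km$. The \emph{Pl\"ucker algebra} $\MA\subset\CC[x_{ij}]$ is generated by the maximal minors of a generic $k\times n$ matrix, each given degree one. We use the following classical facts, which hold over any field, see \cite[\S7.3]{BH}. The algebra $\MA$ is a normal Gorenstein domain of dimension $d+1$ with canonical module $\MA(-n)$. It has a basis of standard monomials, and its Hilbert function is
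\[
H(t)=\prod_{i=1}^k\prod_{j=1}^m\frac{t+i+j-1}{i+j-1}.
\]
Note that $H(-n)=(-1)^d$.

A \emph{matching field} $\Lambda$ assigns the elements of each $k$-subset $I\subset[n]$ bijectively to the $k$ rows. We write $v_I\in\{0,1\}^{k\times n}$ for the resulting matrix, and $P_\Lambda=\conv\{v_I\}$. A weight matrix $M$ \emph{induces} $\Lambda$ if, for each $I$, the unique exponent of least weight in the minor on $I$ is $v_I$. In this case $\Lambda$ is \emph{coherent}. The \emph{diagonal} matching field fills the rows in increasing order. Its polytope is the Gelfand-Tsetlin polytope, which has Ehrhart polynomial $H$.

A \emph{term order} is a total order $\prec$ on the group $\ZZ^{k\times n}$ compatible with addition. It \emph{refines} $M$ if $\langle M,u\rangle<\langle M,u'\rangle$ implies $u\prec u'$. Any finitely many comparisons made by a term order are also made by some weight matrix. So every term order induces a coherent matching field. Two coherent matching fields are adjacent if and only if, for some $M$, they are exactly the fields induced by generic matrices near $M$.

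Let $\nu(g)$ be the least exponent of a non-zero polynomial $g$, and let $\Gamma=\nu(\MA\setminus0)$. The \emph{initial algebra} is $\CC[\Gamma]$. The \emph{degree} of an element of $\Gamma$ is its common row sum, and there are $H(t)$ elements of degree $t$. Let $C$ be the closed convex cone spanned by $\Gamma$, and let $\Delta\supseteq P_\Lambda$ be its slice in degree one. This is the Newton-Okounkov body of $\prec$.

We say that $\Lambda$ \emph{gives rise to a toric degeneration} if the $v_I$ generate $\Gamma$. Equivalently, there are $H(t)$ distinct sums of $t$ vertices of $P_\Lambda$ for every $t$. By \cite[Theorem~11.4]{Stu}, this agrees with the definition by initial ideals in \cite{CHM}.

\begin{lemma}\label{lem:lattice}
Let $\prec$ induce $\Lambda$. The group $L$ generated by the $v_I$ is saturated in $\ZZ^{k\times n}$, has rank $d+1$, and contains $\Gamma$.
\end{lemma}

\begin{proof}
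Fix a row $a$. Choose the injection $z\colon[k]\setminus\{a\}\to[n]$ for which $\sum_{b\ne a}(e_{b,z(b)}-e_{a,z(b)})$ is least, and let $Z_a$ be its image. For $j\notin Z_a$, every exponent of the minor on $Z_a\cup\{j\}$ is a sum of this form plus the fixed matrix $\sum_{i\in Z_a\cup\{j\}}e_{a,i}$. Hence $v_{Z_a\cup\{j\}}=e_{a,j}+\sum_{b\neq a}e_{b,z(b)}$, and $L$ contains $e_{a,j}-e_{a,j'}$ for all $j,j'\notin Z_a$.

As $a$ varies, these differences span a saturated lattice of rank $d$ with zero row sums. Together with any one $v_I$, they span a saturated lattice of rank $d+1$. Polynomials with linearly independent least exponents are algebraically independent, so $\Gamma$ has rank at most $d+1$. Thus $\Gamma$ lies in this lattice.
\end{proof}

\subsection{Planar matching fields}

Partition the rows into \emph{blocks} $B_1,\dots,B_r$ of sizes $k_1,\dots,k_r$. Let $\Lambda_i$ be a coherent matching field with rows $B_i$ and columns $[n]$, and let $h$ be a linear order on $[n]$. The \emph{product}
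\[
\Lambda_1*_h\cdots*_h\Lambda_r
\]
cuts each $k$-subset into pieces $J_1<_h\dots<_hJ_r$ of sizes $k_1,\dots,k_r$, and places $J_i$ in the rows $B_i$ according to $\Lambda_i$.

The product is coherent. Indeed, for $a\in B_i$ let $N_{a,j}$ be $-i$ times the position of $j$ in $h$. The terms of least $N$-weight are those that place each $J_i$ in $B_i$. So we may stack weight matrices of the $\Lambda_i$ and add a large multiple of $N$. The same construction shows the following.
\begin{equation}\label{eq:lift}
\text{Replacing one factor by an adjacent field gives an equal or adjacent product.}
\end{equation}

Let $\gamma$ be a cyclic order on $[n]$. An \emph{arc} is a cyclic interval of $\gamma$. A linear order is \emph{$\gamma$-convex} if all of its initial segments are arcs. The reverse of a $\gamma$-convex order is $\gamma$-convex.

\begin{definition}\label{def:planar}
The matching field with one row is \emph{$\gamma$-planar}. If $\Lambda_1,\Lambda_2$ are $\gamma$-planar and $h$ is $\gamma$-convex, then $\Lambda_1*_h\Lambda_2$ is \emph{$\gamma$-planar}.

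A matching field is \emph{planar} if it has the form $\Lambda_1*_h\cdots*_h\Lambda_r$ with $r\ge1$, where for each $i$ there is a cyclic order $\gamma_i$ such that $\Lambda_i$ is $\gamma_i$-planar and $h$ is $\gamma_i$-convex.
\end{definition}

The cyclic orders $\gamma_i$ need not agree. The restriction of a $\gamma$-planar field to a subset of the columns is planar for the induced cyclic order. For an ordered set of rows $B$, we write $D^B_h$ for the field that fills $B$ in $h$-increasing order. It is $\gamma$-planar if $h$ is $\gamma$-convex. In the examples, $1$ denotes the natural order on $[n]$.

\begin{example}
The block diagonal field $\MB_\ell$ is $D^{\{1,2\}}_\sigma*_1D_1^{\{3\}}*_1\cdots*_1D_1^{\{k\}}$ with $\sigma=(\ell+1,\dots,n,1,\dots,\ell)$. This order is convex for the natural cyclic order. So are the orders
\[
(\ell+2,\dots,\lambda,\ell+1,\lambda+1,\dots,n,1,\dots,\ell),\quad
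(\ell+2,\dots,n,1,\dots,\lambda',\ell+1,\lambda'+1,\dots,\ell)
\]
that define the intermediate fields of \cite{CHM}. Theorem~\ref{thm:pairs} therefore applies to all of these fields.
\end{example}

\begin{example}
A $321$-avoiding permutation $\sigma$ is a union of two increasing subsequences. Write the first of them around a circle, followed by the second in reverse. Both $\sigma$ and the natural order are convex for this cyclic order. So in Theorem~\ref{thm:pairs} each pair of rows may be twisted by its own $321$-avoiding permutation.
\end{example}

\begin{example}
The FFLV field places each $a\in I\cap[k]$ in row $a$ and fills the other rows in increasing order. It equals $D^{\{1\}}_1*_{h_1}(D^{\{2\}}_1*_{h_2}(\cdots))$, where $h_a$ reads the cycle $(k,k-1,\dots,1,k+1,\dots,n)$ starting at $a$. Hence it is planar.
\end{example}

\begin{lemma}\label{lem:orders}
Any two $\gamma$-convex orders are joined by a sequence of $\gamma$-convex orders in which each step exchanges two consecutive elements.
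\end{lemma}

\begin{proof}
A convex order is given by its first element and a word in the letters L and R, which records the side on which the arc grows. The last letter has no effect. Exchanging neighbouring letters L and R exchanges two consecutive elements of the order. So we may move the last L to the end and change it to R. Repeating this, we reach a rotation $(c_1,c_2,\dots,c_n)$ of $\gamma$. Exchanging $c_1$ and $c_2$ gives a convex order starting at $c_2$, and from there we reach the next rotation.
\end{proof}

\subsection{Planar matching field polytopes}\label{sec:polytopes}

Let $\Lambda=\Lambda_1*_h\cdots*_h\Lambda_r$, and relabel the columns so that $h$ is the natural order. Write $k_{<i}=k_1+\dots+k_{i-1}$, and define $k_{\le i}$ and $k_{>i}$ similarly. The piece $J_i$ always lies in
\[
W_i=\{k_{<i}+1,\dots,k_{\le i}+m\}.
\]
For a $k_i$-subset $J\subset W_i$, put $\lo(J)=\min J-k_{<i}-1$ and $\hi(J)=\max J-k_{\le i}$. Both lie in $\{0,\dots,m\}$, and $J_i<J_{i+1}$ if and only if $\hi(J_i)\le\lo(J_{i+1})$.

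A \emph{family of size $t$} is a tuple $G=(G_1,\dots,G_r)$, where $G_i$ is a multiset of $t$ subsets of $W_i$ of size $k_i$. Let $v(G)$ be the sum of the matrices that the fields $\Lambda_i$ attach to these subsets. We call $G$ \emph{admissible} if
\begin{equation}\label{eq:hall}
\#\{J\in G_i:\hi(J)\le s\}\ \ge\ \#\{J\in G_{i+1}:\lo(J)\le s\}\qquad(1\le i<r,\ 0\le s<m).
\end{equation}

\begin{lemma}\label{lem:hall}
The sums of $t$ vertices of $P_\Lambda$ are exactly the matrices $v(G)$, where $G$ is admissible of size $t$.
\end{lemma}

\begin{proof}
The pieces of $t$ subsets of size $k$ satisfy \eqref{eq:hall}. Conversely, sort $G_i$ by $\hi$ and $G_{i+1}$ by $\lo$, and match them in order. By \eqref{eq:hall}, matched sets satisfy $J_i<J_{i+1}$. These matchings for all $i$ assemble $G$ into $t$ subsets of size $k$.
\end{proof}

\begin{lemma}\label{lem:arcs}
Suppose that the natural order is $\gamma$-convex, and let $1\le a<k$. Take the $a$ smallest elements of each of the $n$ arcs of size $k$. The resulting multiset consists of the arcs of size $a$ in $[m+a]$, once each, and $k-a$ further copies of $[a]$.
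\end{lemma}

\begin{proof}
By iteration, it is enough to treat $a=k-1$. Let $n,c_1,\dots,c_{n-1}$ be the cyclic order. The sequence $c_1,\dots,c_{n-1}$ first decreases and then increases. Put $V_i=\{c_i,\dots,c_{i+k-2}\}$ for $1\le i\le m+1$. By convexity, $V_b=[k-1]$ for some $b$.

Removing $n$ from the $k$ arcs through $n$ gives the arcs of size $k-1$ in $[n-1]$ that contain $c_1$ or $c_{n-1}$. The other arcs of size $k-1$ in $[n-1]$ are $V_2,\dots,V_m$. The arcs of size $k$ that avoid $n$ are $V_i\cup V_{i+1}$ for $1\le i\le m$. Removing the largest element leaves $V_{i+1}$ if $i<b$, and $V_i$ if $i\ge b$. This yields $V_2,\dots,V_m$ and one more copy of $V_b$.
\end{proof}

\begin{proposition}\label{prop:centred}
Every planar matching field is centred. If $\Lambda$ is $\gamma$-planar, then the sum of the $v_I$ over the arcs $I$ of size $k$ lies in the relative interior of $nP_\Lambda$.
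\end{proposition}

\begin{proof}
We use induction on $k$. For $k=1$, the sum is $n$ times the barycentre of a simplex. Now let $\Lambda=\Lambda_1*_h\cdots*_h\Lambda_r$ be planar with $r\ge2$. This covers all cases, since a $\gamma$-planar field with $k\geq 2$ is a product of two factors.

Let $G_i$ consist of the $m+k_i$ arcs of size $k_i$ in $W_i$ with respect to $\gamma_i$, together with $k_{>i}$ copies of the first $k_i$ elements of $W_i$ and $k_{<i}$ copies of the last $k_i$ elements. Then $G$ has size $n$. Put $A=v(G)$.

Let $Q_i$ be the polytope of the restriction of $\Lambda_i$ to $W_i$, and let $Q=\prod_iQ_i$, so that $P_\Lambda\subseteq Q$. By induction, the average over the arcs of $W_i$ is in the relative interior of $Q_i$. Hence $A/n$ is in the relative interior of $Q$.

Fix $0\le s<m$. The condition $\hi(J)\le s$ says that $J$ lies in the first $k_i+s$ elements of $W_i$. These form a proper arc, which contains $s+1$ arcs of size $k_i$. Likewise, the condition $\lo(J)>s$ says that $J$ lies in a proper arc, and this arc contains $m-s$ arcs of size $k_i$. Therefore
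\[
\#\{J\in G_i:\hi(J)\le s\}=s+1+k_{>i},\qquad
\#\{J\in G_{i+1}:\lo(J)\le s\}=s+k_{>i}.
\]
So each inequality \eqref{eq:hall} holds with one to spare, and $G$ stays admissible when an arbitrary subset is added to each $G_i$. By Lemma~\ref{lem:hall} and convexity,
\[
\tfrac1{n+1}(A+Q)\subseteq P_\Lambda .
\]
The left side is a neighbourhood of $A/n$ in $Q$. Thus $A$ lies in the relative interior of $nP_\Lambda$.

Finally, suppose that $r=2$ and $\gamma_1=\gamma_2=\gamma$. Apply Lemma~\ref{lem:arcs} to $h$ and to its reverse. It shows that $G_1$ and $G_2$ are the lower and upper pieces of the arcs of size $k$. Hence $A$ is the stated sum.
\end{proof}

\begin{example}
For $\MB_1$ on $\Gr(3,5)$, the arcs give the tuples $(2,1,3)$, $(2,3,4)$, $(3,4,5)$, $(4,1,5)$ and $(2,1,5)$. Here $G_1=\{12,23,34,14,12\}$ and $G_2=\{3,4,5,5,5\}$, and
\[
A=\begin{bmatrix}0&3&1&1&0\\3&0&1&1&0\\0&0&1&1&3\end{bmatrix}.
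\]
\end{example}

\subsection{Toric degenerations of \texorpdfstring{$\Gr(k,n)$}{Gr(k,n)}}

We call a term order \emph{normal} if $C$ is a rational polyhedral cone and $\Gamma=C\cap L$. The initial algebra is then the Ehrhart ring of the rational polytope $\Delta$, so $\Gr(k,n)$ degenerates to the normal toric variety of $\Delta$, see \cite{CHV}.

The next tool is in the spirit of the finite generation theorem of Liu, Xu and Zhuang \cite{LXZ}; see also \cite{Liu} for valuations of full rank. We give a direct proof. Its use of the Cartier operator together with a term order follows Knutson \cite{Knu}.

\begin{proposition}\label{prop:normal}
A term order is normal if and only if the interior of $C$ contains a point $A\in L$ of degree $n$. In that case, the primitive inner normal $\ell$ of each facet of $C$ satisfies $\ell(A)=1$.
\end{proposition}

\begin{proof}
If the order is normal, then $\Delta$ has Ehrhart function $H$. By Ehrhart-Macdonald reciprocity, $n\Delta$ has $(-1)^dH(-n)=1$ interior lattice point. Conversely, suppose that $A$ exists. We first show that
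\begin{equation}\label{eq:shift}
\inter(C)\cap L\subseteq A+\Gamma .
\end{equation}

\noindent\textbf{Step 1.} We prove \eqref{eq:shift} with $\CC$ replaced by $\overline{\mathbb F}_p$. Let $K$ be the fraction field of $\MA$. By Lemma~\ref{lem:lattice}, there are Laurent monomials $y_0,\dots,y_d$ in the minors whose values form a basis of $L$. The monomials $y^\alpha$ with $0\le\alpha_i<p$ have distinct values modulo $pL$. Since $[K:K^p]=p^{d+1}$, they form a basis of $K$ over $K^p$.

Put $\eta=\bigwedge_i dy_i/y_i$. The Cartier operator sends $\sum_\alpha g_\alpha^py^\alpha\eta$ to $g_0\eta$, and it preserves the forms that are regular on the smooth locus of $\operatorname{Spec}\MA$, see \cite[\S1.3]{BK}. These forms make up the canonical module. So they are the elements of $\MA\theta\eta$, for some $\theta\in K$ that is homogeneous of degree $n$.

Let $\Omega=\nu(\theta)+\Gamma$, and suppose that $u\in L$ and $pu\in\Omega$. Choose $g=\sum g_\alpha^py^\alpha\in\MA\theta$ with $\nu(g)=pu$. The non-zero summands have distinct values modulo $pL$, so $\nu(g_0)=u$. Since $g_0\in\MA\theta$, we get $u\in\Omega$.

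Now let $u\in\inter(C)\cap L$. Then $u$ is interior to the cone $C_0$ of a finitely generated subsemigroup of $\Gamma$ that contains all $v_I$. This semigroup generates $L$, so it contains a translate of $C_0\cap L$. Hence $p^eu\in\Omega$ for large $e$, and therefore $u\in\Omega$. Taking $u=A$ and comparing degrees gives $A=\nu(\theta)$. This proves \eqref{eq:shift}.

\smallskip
\noindent\textbf{Step 2.} We return to $\CC$. The elements of $\Gamma$ in a given degree are the pivots of an integer matrix, whose rows are the standard monomials. They are therefore unchanged modulo all but finitely many primes. The fact that $A$ and $u$ are interior is witnessed in finitely many degrees. So Step~1, for a large prime, gives $u-A\in\Gamma$.

\smallskip
\noindent\textbf{Step 3.} If $u\in C\cap L$, then $u+A$ is interior, so $u\in\Gamma$ by \eqref{eq:shift}. It remains to describe $C$. It is the intersection of the half-spaces $\ell\ge0$ that support it at points $x$ with a unique supporting hyperplane \cite[Theorem~18.8]{Roc}. Take such a pair $(\ell,x)$, scaled so that $\ell(A)=1$.

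Suppose that $\ell(L)\not\subseteq\ZZ$. Then there is $v\in L$ with $0<\ell(v)<1$. As the supporting hyperplane is unique, $v+tx\in\inter(C)$ for some $t>0$. Hence, for some $\varepsilon>0$ and all $t'\ge t$, the $\varepsilon$-ball around $v+t'x$ lies in $\inter(C)\cap\{\ell<1\}$. By Dirichlet's approximation theorem, one of these balls contains a point of $L$. This contradicts \eqref{eq:shift}, so $\ell$ is integral.

Since $A$ is interior, only finitely many integral functionals are non-negative on $C$ and equal to $1$ at $A$. The proposition follows.
\end{proof}

\begin{corollary}\label{cor:centred}
Every term order inducing a centred matching field is normal. If $P_\Lambda$ has Ehrhart polynomial $H$, then $\Lambda$ is centred. This holds if $P_\Lambda$ is mutation equivalent to the Gelfand-Tsetlin polytope, and also if $P_\Lambda$ is normal and $\Lambda$ gives rise to a toric degeneration.
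\end{corollary}

\begin{proof}
By Lemma~\ref{lem:lattice}, $P_\Lambda\subseteq\Delta$ have the same dimension, so Proposition~\ref{prop:normal} gives the first claim. The second follows from reciprocity. The third follows from the definitions, as the only lattice points of $P_\Lambda$ are its vertices.
\end{proof}

\begin{remark}\label{rem:normal}
Bruns and Conca \cite[Theorem~7]{BC} found a matching field for $\Gr(3,9)$ that gives rise to a non-normal toric degeneration. Its Ehrhart function exceeds $H$ in some degree, so its polytope is not mutation equivalent to the Gelfand-Tsetlin polytope.

In the other direction, \cite[Theorem~1]{CHM} is stated without a normality hypothesis. The degree count in its proof controls only the components of top dimension, and the proof in \cite{CMZ} relies on normality. We therefore keep normality explicit in Theorem~\ref{thm:main}(b), and we use neither of these results.
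\end{remark}

\section{Mutations between matching field polytopes}

\subsection{Blocks with at most two rows}\label{sec:pairs}

The argument here uses the classical straightening of crossing chords for $\Gr(2,n)$. The tropical maps have the same form as those of \cite{CHM}.

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We keep the notation of \S\ref{sec:polytopes}. A block with two rows carries a field $D^{B_i}_{\sigma_i}$, where $\sigma_i$ is $\gamma_i$-convex. We draw its $2$-subsets as chords of a circle ordered by $\gamma_i$. Let $\mathcal N_t$ be the set of admissible families of size $t$ in which no two chords of the same block cross. This set does not depend on the orders $\sigma_i$. We claim that $G\mapsto v(G)$ is a bijection from $\mathcal N_t$ to the set of sums of $t$ vertices of $P_\Lambda$.

For surjectivity, take an admissible family with two crossing chords. Among their four endpoints, the two that come first in $\sigma_i$ are cyclic neighbours. So each chord joins one of the first two to one of the last two. Exchanging the later endpoints removes the crossing and preserves $v(G)$. It does not decrease the number of chords inside any arc, so it preserves \eqref{eq:hall}. The total length of the chords drops, so the process terminates.

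For injectivity, we recover a non-crossing $G_i$ from the two rows $B_i$ of $v(G)$. Let $j$ be the first column in $\sigma_i$ that occurs in the second row, and let $S$ be the set of earlier columns. No chord lies inside $S$, and some chord joins $j$ to $S$. The column $j$ is an end of the arc $S\cup\{j\}$. Let $s\in S$ be the column nearest to $j$ along this arc that occurs in the first row. If $sj$ were not a chord, then a chord at $s$ would cross the chord from $j$ to $S$. So $sj\in G_i$. We remove it and continue by induction.

This proves the claim. Taking all $\sigma_i=h$ gives the diagonal field, so $|\mathcal N_t|=H(t)$. Hence $\Lambda$ gives rise to a toric degeneration.

\medskip
By Lemma~\ref{lem:orders}, it remains to compare $\Lambda$ with a field $\Lambda'$ obtained by exchanging consecutive columns $j<_{\sigma_i}l$, where both orders are $\gamma_i$-convex. Let $a,b$ be the first and second rows of the block. Let $S$ and $T$ be the sets of columns before $j$ and after $l$. Define
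\[
w=e_{a,l}+e_{b,j}-e_{a,j}-e_{b,l},\qquad
f(u)=\sum_{s\in S}(u_{a,s}-u_{b,s})-u_{b,j}-u_{b,l},
\]
so that $f(w)=0$. The function $f$ is $-1$ on the chord $jl$, is $1$ on chords from $S$ to $T$, and is $0$ on all other chords.

Both $S\cup\{j\}$ and $S\cup\{l\}$ are arcs, so $jl$ crosses every chord from $S$ to $T$. For $G\in\mathcal N_t$, the multiplicity of $jl$ in $G_i$ is therefore $-\min\{0,f(v(G))\}$. It follows that
\[
\varphi(u)=u-\min\{0,f(u)\}\,w
\]
sends $v(G)$, computed for $\Lambda$, to $v(G)$ computed for $\Lambda'$. By the claim, $\varphi$ maps the rational points of $P_\Lambda$ onto those of $P_{\Lambda'}$. Thus $\varphi(P_\Lambda)=P_{\Lambda'}$.

If $f$ does not change sign on $P_\Lambda$, then $\varphi$ is a unimodular equivalence. Otherwise $W_i$ contains $j$, $l$ and some $s\in S$, $s'\in T$. Complete each chord in $W_i$ to a $k$-subset by adding the first $k_{<i}$ and the last $k_{>i}$ columns. The chord $sj$ gives a vertex at which $f$ vanishes. The signed sum $sj+ls'-sl-js'$ gives $w$, so $w$ is parallel to $P_\Lambda$. Hence $\varphi$ is a mutation with factor $\conv\{0,f\}$.
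\end{proof}

\subsection{Mutations across a wall}\label{sec:wall}

We follow Ilten's description of wall-crossing in the appendix to \cite{EH}. We need to show that the resulting shears have integral slopes. The argument for this is close to the analysis of Fano divisorial polytopes in \cite{IS}.

\begin{lemma}\label{lem:wall}
Let $M$ be a weight matrix whose integer kernel $\{u:\langle M,u\rangle=0\}$ is $\ZZ w$, where $w\neq 0$ has zero row sums. Let $\prec$ and $\prec'$ be the two term orders refining $M$. If both are normal, then their polytopes $\Delta$ and $\Delta'$ differ by at most two mutations.
\end{lemma}

\begin{proof}
We choose the names so that $0\prec w$, and use primes for the objects attached to $\prec'$. Let $R$ be the algebra spanned by the $M$-initial forms of elements of $\MA$. It is graded by $\ZZ^{k\times n}/\ZZ w$, and its initial algebras are $\CC[\Gamma]$ and $\CC[\Gamma']$. So $\Gamma$ and $\Gamma'$ meet each coset of $\ZZ w$ in the same number of points.

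If $w\notin L$, this number is at most one. Then $\Gamma$ and $\Gamma'$ project isomorphically onto the same semigroup, and $\Delta\cong\Delta'$. The same holds if $w\notin L'$. So we may assume that $w$ lies in both lattices, and then $L=L'$. Put $\bar L=L/\ZZ w$, and let $\bar C$ be the image of $C$.

\smallskip
\noindent\textbf{Step 1: the divisorial description.}
The algebra $R$ is finitely generated and normal, because its initial algebra is, see \cite{CHV}. Its homogeneous fractions of weight $0\in\bar L$ form a subfield of $\CC(x^w)$, which contains an element of value $w$. By L\"uroth's theorem, this is the function field of a curve $Y\cong\mathbb P^1$. The valuations $\nu$ and $\nu'$ restrict to $\ord_c(\cdot)\,w$ and $-\ord_{c'}(\cdot)\,w$ for some points $c,c'\in Y$.

Choose homogeneous fractions $\chi^u$ of each weight $u\in\bar L$, multiplicatively in $u$. By \cite[Theorem~3.4]{AH}, there are concave, homogeneous, rational, piecewise linear functions $\Psi_p$ on $\bar C$, for $p\in Y$, with the following properties. Almost all of them are zero, their sum is non-negative, and
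\[
R_u=\{g\chi^u: g\in\CC(Y),\ \ord_pg\ge-\Psi_p(u)\text{ for all }p\}\qquad(u\in\bar C\cap\bar L).
\]
For $E\subseteq Y$, write $\Psi_E=\sum_{p\in E}\Psi_p$ and
\[
C_E=\{(u,t):u\in\bar C,\ -\Psi_E(u)\le t\le\Psi_{Y\setminus E}(u)\}.
\]
Identify $(u,t)\in\bar L\oplus\ZZ$ with $\nu(\chi^u)+tw\in L$. Since $Y\cong\mathbb P^1$, we have
\begin{equation}\label{eq:gamma}
\Gamma=\Big\{(u,t)\in L: u\in\bar C,\ -\lfloor\Psi_c(u)\rfloor\le t\le\sum_{p\ne c}\lfloor\Psi_p(u)\rfloor\Big\},
\end{equation}
and $C=C_{\{c\}}$. Similarly $C'\cong C_{\{c'\}}$. The degree depends only on $u$, and $C_E\cong C_{Y\setminus E}$ by changing the sign of $t$.

\smallskip
\noindent\textbf{Step 2: integrality.}
Let $\sigma$ range over the maximal cones on which $\Psi_{Y\setminus\{c\}}$ is linear. By concavity, each $\Psi_p$ with $p\ne c$ agrees on $\sigma$ with a linear function $\psi_{p,\sigma}$.

For fixed $\sigma$, at most one $\psi_{p,\sigma}$ is non-integral. Suppose that two are. Choose $u\in\bar L$ at which neither takes an integer value. After changing the sign of $u$ if necessary, their fractional parts have sum at least $1$. Add to $u$ a large and divisible multiple of an interior lattice point of $\sigma$. Then $u\in\sigma$, and the fibre of $C$ over $u$ has length at least $1$. By \eqref{eq:gamma}, the top lattice point of this fibre is not in $\Gamma$, which contradicts normality.

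Let $\mu_\sigma$ be the least positive integer for which $\mu_\sigma\sum_{p\ne c}\psi_{p,\sigma}$ is integral. The upper facet of $C$ over $\sigma$ has primitive normal $\mu_\sigma(\sum_{p\neq c}\psi_{p,\sigma}-t)$. Write the point of Proposition~\ref{prop:normal} as $A=(\bar A,t_A)$. Then
\[
\sum_{p\ne c}\psi_{p,\sigma}(\bar A)=t_A+1/\mu_\sigma .
\]
Fix one of the cones, $\tau$, that contains $\bar A$. For any $\sigma$, the numbers $\delta_p=\psi_{p,\sigma}(\bar A)-\psi_{p,\tau}(\bar A)$ are non-negative by concavity. Their sum over $p\neq c$ is $1/\mu_\sigma-1/\mu_\tau$, so $0\le\delta_p<1/\mu_\sigma$.

Suppose that $\psi_{p,\tau}$ is integral. If $\psi_{p,\sigma}$ were not, it would be the only non-integral function on $\sigma$. This would force $\delta_p\equiv1/\mu_\sigma$ modulo $1$ with $\mu_\sigma\geq2$, which is impossible. So $\psi_{p,\sigma}$ is integral, and hence $\delta_p=0$.

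We conclude that, with at most one exception, each $\Psi_p$ with $p\ne c$ has integral linear pieces that all agree at $\bar A$. An exceptional $\Psi_p$ has a non-integral piece.

\smallskip
\noindent\textbf{Step 3: the mutations.}
Let $E\subseteq Y\setminus\{c\}$ be a set of non-exceptional points. The map $(u,t)\mapsto(u,t-\Psi_E(u))$ sends $C_{\{c\}}$ onto the convex cone $C_{\{c\}\cup E}$. The differences $\sum_{p\in E}(\psi_{p,\sigma}-\psi_{p,\tau})$ are non-negative on $\tau$ and vanish at $\bar A$. So they all vanish on some extreme ray of $\tau$. This ray lifts to an extreme ray of $C$, that is, to a vertex of $\Delta$. Thus the map is a mutation of $\Delta$ followed by a unimodular shear. The same statements hold for $\prec'$ and $c'$.

If $c=c'$, then $\Delta\cong\Delta'$. Otherwise put $E=Y\setminus\{c,c'\}$. If $\Psi_p$ is integral for all $p\in E$, then one mutation takes $C_{\{c\}}$ to $C_{Y\setminus\{c'\}}\cong C_{\{c'\}}$. If not, then the exceptional point lies in $E$ for both orders. So $\Psi_c$ and $\Psi_{c'}$ are integral, and both $C_{\{c\}}$ and $C_{\{c'\}}$ mutate to $C_{\{c,c'\}}$.
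\end{proof}

We call a weight matrix \emph{normal} if every term order refining it is normal.

\begin{lemma}\label{lem:local}
Each normal weight matrix $M$ has a neighbourhood $U$ such that all term orders refining points of $U$ are normal and have mutation equivalent polytopes.
\end{lemma}

\begin{proof}
The term orders refining $M$ form a closed, hence compact, subset of $\{\pm1\}^{\ZZ^{k\times n}\setminus0}$. For each of them, choose finitely many homogeneous elements of $\MA$ whose values generate $\Gamma$. Any order that gives these elements the same values has a semigroup containing $\Gamma$. By counting in each degree, its semigroup equals $\Gamma$. This is an open condition on the order, so finitely many of the chosen sets suffice. Let $\MF$ be their union.

Consider the hyperplanes $(u-u')^\perp$, where $u\ne u'$ are exponents of the same member of $\MF$. Let $U$ be a ball around $M$ that meets only those hyperplanes that pass through $M$. Let $\prec$ refine a point of $U$. The order that compares first by $M$ and then by $\prec$ ranks the exponents of each member of $\MF$ as $\prec$ does. Hence $\prec$ is normal, and its semigroup depends only on this ranking.

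These rankings correspond to the chambers of the arrangement that meet $U$. Any two such chambers are joined by a sequence of wall-crossings inside $U$. Lemma~\ref{lem:wall} applies at a very general point of each wall.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Take the open cones of weight matrices inducing $\Lambda$ and $\Lambda'$. If the fields are distinct, add the relative interior of the common facet. The resulting set is connected, and every order refining one of its points induces $\Lambda$ or $\Lambda'$. By Corollary~\ref{cor:centred}, all of its points are normal. By Lemma~\ref{lem:local}, the polytopes of all these orders are mutation equivalent.

Now let $\prec$ be any order inducing $\Lambda$ or $\Lambda'$. It is normal, so the values of finitely many elements generate its semigroup. Choose a weight matrix that selects the same least exponents in these elements and in the minors. An order refining this matrix has the same semigroup as $\prec$, and is among the orders already considered.

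Finally, if both fields give rise to toric degenerations, then $\Delta=P_\Lambda$ and $\Delta'=P_{\Lambda'}$. If the fields are distinct, apply Lemma~\ref{lem:wall} at a very general point of the common facet.
\end{proof}

\subsection{Generalisation to all planar matching fields}\label{sec:general}

Fix $\gamma$. We write $\Lambda\sim\Lambda'$ if the two fields are joined by a sequence of $\gamma$-planar fields in which consecutive members are equal or adjacent. By \eqref{eq:lift}, this relation is compatible with products along $\gamma$-convex orders.

\begin{lemma}\label{lem:connect}
Let $\Lambda$ be a $\gamma$-planar field with rows $B$, and let $h$ be $\gamma$-convex. Then $\Lambda\sim D^B_h$ for some ordering of $B$.
\end{lemma}

\begin{proof}
We first show that $D^B_h\sim D^B_{h'}$ for any ordered set $B$ and any $\gamma$-convex orders $h,h'$. By Lemma~\ref{lem:orders}, we may assume that $h$ and $h'$ differ by exchanging two consecutive elements. For one row there is nothing to prove, and for two rows the fields are adjacent. For $B=\{1,\dots,b\}$ with $b\ge3$, induction on $b$ gives
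\[
D^B_h=D_h^{\{1\}}*_hD_h^{\{2,\dots,b\}}
\ \sim\ D_h^{\{1\}}*_hD_{h'}^{\{2,\dots,b\}}
\ =\ D_h^{\{1,2\}}*_{h'}D_{h'}^{\{3,\dots,b\}}
\ \sim\ D^B_{h'} .
\]
For the middle equality, note that the $h$-least element of a subset is one of its two $h'$-least elements. So both sides place this element in row $1$ and fill the other rows in $h'$-increasing order.

Now we use induction on the number of rows of $\Lambda$. If $\Lambda=\Lambda_1*_g\Lambda_2$, then
\[
\Lambda\sim D^{B_1}_g*_gD^{B_2}_g=D^B_g\sim D^B_h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda=\Lambda_1*_h\cdots*_h\Lambda_r$ be planar. Use Lemma~\ref{lem:connect} to move each $\Lambda_i$ in turn to $D^{B_i}_h$ through $\gamma_i$-planar fields. By \eqref{eq:lift}, this gives a sequence of planar fields in which consecutive members are equal or adjacent. The last member is the diagonal field up to a permutation of rows and columns, so its polytope $\Delta$ is a Gelfand-Tsetlin polytope. Every member is centred by Proposition~\ref{prop:centred}. The first assertion now follows from Theorem~\ref{thm:wall}.

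In particular, $\Delta$ has the volume of the Gelfand-Tsetlin polytope. If $P_\Lambda\subseteq\Delta$ has this volume too, then $P_\Lambda=\Delta$. Since mutations preserve volume, this proves (a).

Since $\Gamma=C\cap L$, the $v_I$ generate $\Gamma$ if and only if $P_\Lambda=\Delta$ and $P_\Lambda$ is normal. Together with (a), this proves (b).
\end{proof}

We finish with the $(\mathbf a,\ell)$-block diagonal fields $\Lambda_{\mathbf a,\ell}$ of \cite{HK}. Cut $[n]$ into consecutive intervals $I_1,\dots,I_s$ of sizes $\mathbf a=(a_1,\dots,a_s)$. Let $g$ be the order that lists $I_s,\dots,I_1$, each increasing. Then
\[
\Lambda_{\mathbf a,\ell}=\big(D_1^{\{1,\dots,\ell-1\}}*_gD_1^{\{\ell\}}\big)*_1D_1^{\{\ell+1,\dots,k\}},
\]
where the last factor is omitted if $\ell=k$.

\begin{corollary}\label{cor:HK}
Suppose that $a_i\le2$ for $1<i<s$. For every $\ell$, every term order inducing $\Lambda_{\mathbf a,\ell}$ defines a normal toric degeneration of $\Gr(k,n)$ whose polytope is mutation equivalent to the Gelfand-Tsetlin polytope.
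\end{corollary}

\begin{proof}
Write $I_1$ in a row in increasing order. For $i=2,\dots,s-1$, append $I_i$, placing one element at each end if $a_i=2$. Then append $I_s$ at the right end in increasing order, and close the row into a circle. The natural order and the reverse of $g$ are convex for this cyclic order. So $\Lambda_{\mathbf a,\ell}$ is planar, and Theorem~\ref{thm:main} applies.
\end{proof}

Higashitani and Kowaki show that these fields give rise to toric degenerations when $\ell\geq4$, $a_1\le3$ and $a_s\ge2$. So their matching field polytopes are mutation equivalent to the Gelfand-Tsetlin polytope. They also show that the Pl\"ucker forms are not a Khovanskii basis for $\Lambda_{(5,2),4}$ on $\Gr(4,7)$. By Corollary~\ref{cor:HK}, finitely many further generators complete them to one, and the resulting polytope lies in the same mutation class.

\medskip
\noindent\textbf{Question.} Is the adjacency graph of centred matching fields for $\Gr(k,n)$ connected?

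\smallskip
A positive answer would extend Theorem~\ref{thm:main} to all centred matching fields. By Corollary~\ref{cor:centred}, these include every matching field that gives rise to a normal toric degeneration.

\end{document}
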